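# A Stein–Tomas proof of the bilinear estimates for rough Hamiltonian flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Schippa–Tataru bilinear estimates for dispersive equations with rough coefficients. We bound one wave in $L^2$ on a superlevel set of the other. This is a linear problem, and a $TT^*$ argument solves it. The tube pigeonholing, focusing relation and double counting of the Wolff–Tao method are not needed, and cones and paraboloids are treated together.

## 1. Introduction

Throughout, $q=\frac{d+3}{d+1}$, $\sigma=\frac{d-1}2$, $D=-i\nabla_x$ and $D_t=-i\partial_t$. We write $Q_R\subset\mathbb R^{1+d}$ for a cube of side $R$.

### Known results

The sharp bilinear restriction estimate in $L^q$, up to an $R^\varepsilon$ loss, is due to Wolff [Wo] for the cone and to Tao [T2] for the paraboloid. Lee [Le] extended it to smooth variable coefficients. Bejenaru [Be] and Candy [Ca] treated general surfaces, using the wave tables of [T1]. Klainerman, Rodnianski and Tao [KRT] asked about rough coefficients. Schippa and Tataru answered with the following result [ST, Theorem 1.1].

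**Theorem A.** *Let $0\le s\le1$, and let $\mu_1,\mu_2\in[\frac12,2]$ satisfy $|\mu_1-\mu_2|\ge\frac14$. Let $g_1,g_2\in C^{1,s}(\mathbb R^{1+d})$ be metrics with $|g_j-\mu_j\mathrm{Id}|\le\epsilon_*$, where $\epsilon_*$ is a small constant. Suppose that*
$$\partial_t^2u_j=\nabla\cdot g_j\nabla u_j+f_j,\qquad \operatorname{supp}\hat u_j(t)\subset\{|\xi|\sim N,\ |\xi/|\xi|-\xi_*|\le\epsilon_*\}.$$
*Then*
$$N^2\|u_1u_2\|_{L^q([0,1]\times\mathbb R^d)}\lesssim_\varepsilon N^{\frac4{3+s}\frac{d-1}{d+3}+\varepsilon}\prod_{j=1}^2\big(\|\nabla_{t,x}u_j(0)\|_2+\|f_j\|_{L^1L^2}\big).$$

In [ST] this is stated for frequency-truncated metrics, which satisfy the same hypotheses uniformly, and with the larger quantity $N\|f_j\|_{L^1L^2}$.

Behind Theorem A is a general estimate [ST, Theorems 2.14 and 2.17]. It concerns two $C^{1,1}$ Hamiltonians $p_1,p_2$, non-degenerate or homogeneous, whose rays cross with relative velocity about $\nu$. The evolutions $S_j$ are assumed to obey wave packet axioms, and $\chi_j$ are phase space cutoffs. The conclusion is
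$$\|S_1(t,0)\chi_1f_1\cdot S_2(t,0)\chi_2f_2\|_{L^q(Q_R)}\lesssim_\varepsilon R^\varepsilon\nu^{-\frac2{d+3}}\|f_1\|_2\|f_2\|_2.\tag{1.1}$$

The proof in [ST] follows Wolff and Tao. It pigeonholes tubes and cubes, defines a focusing relation, inducts on the focusing part, and bounds the rest by double counting. The two types of symbol need separate geometric arguments. The packets come from an FBI parametrix, which requires bounds on all derivatives of the Hamilton flow. The later paper [RS] uses the same argument, and we know of no other for rough coefficients.

### What is new

We prove a single estimate, Theorem B, by a different and much shorter argument (§3). We deduce:

1. Theorem A as stated (§5).
2. Estimate (1.1), for all $\nu$ and both types of symbol, for the equations $(D_t+p_j^w)u=0$ for which [ST] construct wave packets (§4).
3. Estimate (1.1) from the axioms of [ST] alone, for non-degenerate symbols with any $\nu$ and for homogeneous symbols with $\nu\sim1$ (§6).

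One case remains: homogeneous symbols, $\nu\ll1$, and only the axioms assumed. There (1.1) is false. We prove it with $\nu^{-4/(d+3)}$ and show that this power is optimal (§6.3). The counterexample is not generated by $p^w$, so it does not contradict the applications in [ST].

Sections 2–5 do not depend on §6. The only non-elementary result we use is the Calderón–Vaillancourt theorem [Zw, Theorem 4.23]:
$$\|a^w\|_{L^2\to L^2}\lesssim\sum_{|\alpha|\le C(d)}\|\partial^\alpha a\|_\infty.$$

### The idea

This paragraph is motivation only. Let $u=Uf$ and $v$ be flat half-waves of unit frequency and energy, moving in separated directions. Put $E=\{|v|>b\}$. As in the Stein–Tomas argument [To], split the kernel of $1_EUU^*1_E$ at $|t-t'|=r$.

The near part has norm $O(r)$, by energy conservation. The far part has size $O(r^{-\sigma})$ and decays rapidly away from a light cone. The wave $v$ has bounded $L^2$ norm on the unit neighbourhood of such a cone [T1, Lemma 13.1], so $E$ meets that neighbourhood in measure $O(b^{-2})$. Schur's test gives
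$$\int_E|u|^2\lesssim\inf_r\,(r+r^{-\sigma}b^{-2})\sim b^{-4/(d+1)}.$$
Together with the symmetric bound, this yields $|\{|u|>a,\ |v|>b\}|\lesssim(ab)^{-q}$, and Wolff's theorem follows.

**Credit.** Lemma 1 is a form of the geometric observation of Wolff and Tao. A single integration by parts in time, as in Lemma 2, also appears in [ST, §5.3]. The commutator argument of §4 is that of Koch and Tataru [KT]. The interaction functional in §5 is in the spirit of [PV, WZ], and the iteration in §6.2 is modelled on [BCT]. Tacy [Ta] proposes a different $TT^*$ approach to multilinear estimates for smooth surfaces, based on tensor powers.

## 2. The general theorem

**Notation.** Fix a small $\delta>0$. Let $R$ be large and $R^{-1/2}\le\nu\le1$. Put
$$L=\lceil R^\delta\rceil,\qquad K=R^{\delta^3},\qquad r_k=RL^{-k}\quad(0\le k\le n),$$
where $n\le1/\delta$ is the first index with $r_n\le L^4\nu^{-2}$. The cubes of *generation $k$* are obtained by dividing $Q_R$ into cubes of side $r_k$.

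In exponents, $C$ depends only on $d$. We take $\delta$ so small that $K^{C/\delta}\le L$. Implied constants are independent of $R$ and $\nu$, and $A\lessapprox B$ means $A\lesssim K^CB$. A quantity is *negligible* if it is $O_m(R^{-m})$ for every $m$. Sums of polynomially many negligible errors are harmless, and we often omit them. For a sequence, $\|a\|$ is the $\ell^2$ norm.

**Symbols.** For $j=1,2$, let $p_j(t,x,\xi)$ be real. Let $\Xi_j\subset\{|\xi|\lesssim1\}$ be one of the following:

- a ball of radius $O(\nu)$;
- a sector $\{|\xi|\sim1,\ |\xi/|\xi|-\xi_j^*|\lesssim\nu\}$, near which $p_j$ is $1$-homogeneous in $\xi$.

For $\xi$ within a fixed distance of $\Xi_j$, assume
$$|\partial_\xi^\beta p_j|\lesssim1,\qquad|\partial_{t,x}^\alpha\partial_\xi^\beta p_j|\le c\nu R^{-|\alpha|}\qquad(1\le|\alpha|\le2,\ |\beta|\le3).\tag{2.1}$$
Here $c$ is small in terms of the constants in this paragraph and in (T) below. A *ray* $T$ is a solution $(x_T,\xi_T)$ of $\dot x=\partial_\xi p_j$, $\dot\xi=-\partial_xp_j$ with $\xi_T\in\Xi_j$.

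**Packets.** At scale $r$, the *tube* of $T$ is $\{|x-x_T(t)|\le Kr^{1/2}\}$. Two rays *meet* at time $t$ if their tubes intersect at that time. An *$r$-packet* along $T$ is a function $\phi_T$ such that, at each time:

- **(P1)** $\phi_T$ is supported in the tube, and $|\phi_T|\lessapprox r^{-d/4}$.
- **(P2)** $\hat\phi_T$ is negligible in $L^2$ outside $\{|\xi-\xi_T|\le Kr^{-1/2}\}$.

Let $\mathcal L_T=D_t+p_j(t,x_T,\xi_T)+\dot x_T\cdot(D-\xi_T)$. The packet has *accuracy* $\kappa\in[\nu,1]$ if it is $C^1$ and

- **(P3)** $|(D-\xi_T)\phi_T|\lessapprox r^{-1/2-d/4}$ and $|\mathcal L_T\phi_T|\lessapprox\kappa r^{-1/2-d/4}$.

A *family* on a cube $Q$ of side $r$ is a set of $r$-packets, defined on the time interval of $Q$, whose tubes intersect $Q$. We require that at each time every $r^{1/2}\times r^{-1/2}$ box in phase space contains $O(1)$ of the points $(x_T,\xi_T)$. By (P1), (P2) and Schur's test,
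$$\Big\|\sum a_T\phi_T(t)\Big\|_2\lessapprox\|a\|.\tag{2.2}$$

**Waves.** A (normalized) *wave* is a function $u$ on $Q_R$, bounded by a fixed power of $R$, together with a class of *admissible* families on each cube of each generation. We require the following, up to errors that are negligible in $L^2$ of the cube concerned.

- **(W1)** On $Q_R$, $u=\sum a_T\phi_T$ for an admissible family, with $\|a\|\lessapprox1$.
- **(W2)** Let $\{\phi_T\}$ be admissible on $Q$, let $\|a\|\le1$, and let $Q'$ be a child of $Q$. Then on $Q'$ we have $\sum a_T\phi_T=\sum a'_{T'}\phi_{T'}$ for a family admissible on $Q'$, with $\|a'\|\lessapprox1$.

**Transversality.** Let $u_1,u_2$ be waves for $p_1,p_2$, with packets $\phi_T$ and $\psi_P$. Suppose that admissible rays $T,P$ on the same cube meet. Let $e=(\dot x_T-\dot x_P)/\nu$, and let $H_1,H_2$ be the Hessians $\partial_\xi^2p_1,\partial_\xi^2p_2$ on the two rays at that time. We assume that at every such meeting
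$$|e|\lesssim1,\qquad\left|\det\begin{pmatrix}H_j&e\\e^{\mathsf T}&0\end{pmatrix}\right|\gtrsim1\qquad(j=1,2).\tag{T}$$

For invertible $H_j$, the determinant is $-\det H_j\,\langle e,H_j^{-1}e\rangle$. For homogeneous $p_j$, it is $-\langle e,\xi/|\xi|\rangle^2$ times the product of the $d-1$ nonradial eigenvalues. So (T) covers both transversality hypotheses of [ST].

**Theorem B.** *Let $u_1,u_2$ be waves satisfying* (T) *whose packets have accuracy $\kappa$. Put $\Lambda=\kappa\nu^{-2}$. Then*
$$\|u_1u_2\|_{L^q(Q_R)}\lesssim R^{C\delta}\Lambda^{\frac2{d+3}}.$$

Solutions of $(D_t+p^w)u=0$ have accuracy $\kappa=\nu$ (§4). This gives the factor $\nu^{-2/(d+3)}$.

## 3. Proof of Theorem B

### 3.1. Geometry

Fix a cube $Q$ of side $r=r_k$, with time interval $I$, and an admissible family on $Q$ for each wave. Cut $\Xi_j$ into $O_c(1)$ cells. For a ball use cubes of side $c\nu$. For a sector use pieces of aperture $c\nu$ and radial length $c$. Sort the packets into *groups* according to the cell containing their frequency at the start of $I$.

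Fix a group $\mathbb T$ for $u_1$ and a group $\mathbb P$ for $u_2$. Since $|\dot\xi|\lesssim c\nu/R$, each group stays in a convex region of $(t,x,\xi)$-space on which
$$\partial_\xi p_j=v_j+O(c\nu),\qquad\partial_\xi^2p_j=H_j+O(c),\tag{3.1}$$
with constant $v_j$ and $H_j$.

Suppose that some $T\in\mathbb T$ meets some $P\in\mathbb P$. Take $v_j,H_j$ to be the values at that meeting, and put $e=(v_1-v_2)/\nu$. By (T), $|e|\sim1$ and
$$|\zeta|+|\theta|\lesssim|H_1\zeta-\theta e|+|e\cdot\zeta|\qquad(\zeta\in\mathbb R^d,\ \theta\in\mathbb R).\tag{3.2}$$

Call $\mathbb T'\subset\mathbb T$ *thin* on an interval $J\subset I$ if the following holds. Whenever $T,T'\in\mathbb T'$, $t\in J$ and $|x_T(t)-x_{T'}(t)|\le K^2r^{1/2}$, the difference $\zeta=\xi_T(t)-\xi_{T'}(t)$ satisfies
$$|\zeta|\lesssim|e\cdot\zeta|+L^2r^{-1/2}.\tag{3.3}$$
Thus the frequencies present near any one point lie close to a curve. The implied constants in (3.1)–(3.3) do not depend on $c$.

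**Lemma 1.**

(a) *Let $J,J'\subset I$ be at distance at least $r/L$, and let $P\in\mathbb P$. The rays of $\mathbb T$ that meet $P$ during $J'$ form a set that is thin on $J$.*

(b) *If $r\le L^4\nu^{-2}$, then $\mathbb T$ is thin on $I$.*

*Proof.* Take $T,T',t,\zeta$ as in the definition. Put $y=x_T-x_{T'}$ and $\eta=\xi_T-\xi_{T'}$. Hamilton's equations give
$$|\dot y-H_1\eta|+r|\dot\eta|\lesssim c(|\eta|+|y|/r).$$
By Gronwall's inequality, $|\eta|+|y|/r\lesssim|\zeta|+K^2r^{-1/2}$ on $I$. Hence, throughout $I$,
$$\dot y=H_1\zeta+O(c|\zeta|+K^2r^{-1/2}).\tag{3.4}$$
By (3.2) and the smallness of $c$, it suffices to find $\theta$ with
$$H_1\zeta-\theta e=O(c|\zeta|+c|\theta|+L^2r^{-1/2}).$$

In case (b), $|\dot y|\lesssim\nu\le L^2r^{-1/2}$, so $\theta=0$ works.

In case (a), let $T$ and $T'$ meet $P$ at times $s,s'\in J'$. By (3.1),
$$y(s)=x_P(s)-x_{T'}(s)+O(Kr^{1/2})=(s'-s)\nu(e+O(c))+O(Kr^{1/2}).$$
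Compare this with the integral of (3.4) from $t$ to $s$, and divide by $s-t$. Since $|s-t|\ge r/L$, the choice $\theta=\nu(s'-s)/(s-t)$ works. ∎

### 3.2. Orthogonality

**Lemma 2.** *If $\mathbb T'$ is thin on $J$, then*
$$\Big\|\sum_{T\in\mathbb T',\,P\in\mathbb P}a_{TP}\phi_T\psi_P\Big\|_{L^2(J\times\mathbb R^d)}^2\lesssim L^C\Lambda r^{-\sigma}\|a\|^2.$$

*Proof.* By Schur's test, it suffices to bound the row sums of the Gram matrix. Fix $T,P$ that meet at a time $t_0\in J$. By (3.1), they can meet only in $J_0=J\cap[t_0-\tau,t_0+\tau]$, where $\tau\sim Kr^{1/2}/\nu$. The entries of their row are
$$G=\int_{J_0}\gamma(t)\,dt,\qquad\gamma(t)=\int\phi_T\psi_P\overline{\phi_{T'}\psi_{P'}}\,dx,\qquad|\gamma|\lessapprox r^{-d/2}.$$

By (P1) and (P2), $G$ is negligible unless, at some time in $J_0$, the four centres are within $O(Kr^{1/2})$ of each other and
$$\xi_T+\xi_P-\xi_{T'}-\xi_{P'}=O(Kr^{-1/2}).\tag{3.5}$$
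Both conditions then hold throughout $J_0$, because relative velocities are $O(\nu)$ and $|\dot\xi|\lesssim\nu/r$.

Put $\zeta=\xi_T(t_0)-\xi_{T'}(t_0)$ and $m=r^{1/2}e\cdot\zeta$. By thinness, $O(L^C)$ of these rays $T'$ have $m$ in a given unit interval. By (3.5), each of them allows $O(K^C)$ rays $P'$. Also $|m|\lesssim R^{1/2}$. So it suffices to show
$$|G|\lesssim L^C\Lambda r^{-\sigma}(1+|m|)^{-1}.\tag{3.6}$$

For $|m|\le L^3$, this follows from $|G|\lessapprox\tau r^{-d/2}\lessapprox\nu^{-1}r^{-\sigma}$. So let $|m|>L^3$. Thinness then gives $|\zeta|\sim|e\cdot\zeta|=|m|r^{-1/2}$.

For each of the four rays $X$, put $h_X=p_j(t,x_X,\xi_X)-v_1\cdot\xi_X$, with the appropriate $j$. Then
$$D_t+v_1\cdot D+h_X=\mathcal L_X+(v_1-\dot x_X)\cdot(D-\xi_X),\qquad|v_1-\dot x_X|\lesssim\nu\le\kappa.$$
Let $\omega=h_T+h_P-h_{T'}-h_{P'}$. By (P3) and the product rule,
$$|(D_t+\omega)\gamma|\lessapprox\kappa r^{-1/2-d/2}.$$
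By (2.1), (3.1) and (3.5),
$$\omega=\nu\big(e\cdot\zeta+O(c|\zeta|+Kr^{-1/2})\big),$$
so $|\omega|\sim\nu|\zeta|$ on $J_0$. Moreover $\dot h_X=(\partial_tp_j+v_1\cdot\partial_xp_j)(t,x_X,\xi_X)$. Comparing $T$ with $T'$ and $P$ with $P'$ by (2.1), we get $|\dot\omega|\lesssim\nu|\zeta|/R$.

Write $\gamma=\omega^{-1}(D_t+\omega)\gamma-\omega^{-1}D_t\gamma$, and integrate the second term by parts. This gives
$$|G|\lessapprox\frac{r^{-d/2}}{\nu|\zeta|}\big(\tau\kappa r^{-1/2}+1\big)\lessapprox\frac{\kappa r^{-d/2}}{\nu^2|\zeta|}\sim\frac{\Lambda r^{-\sigma}}{|m|},$$
which is (3.6). ∎

### 3.3. The $TT^*$ argument

**Proposition 3.** *Let $b$ lie between two fixed powers of $R$, and put $\rho=(\Lambda b^{-2})^{2/(d+1)}$. There is a set $E$, differing from $\{|u_2|>b\}$ by negligible measure, such that*
$$\int_E|u_1|^2\lesssim L^C\rho.$$

*Proof.* By (W1) and (W2), on every cube $u_2$ equals an admissible sum $\sum\beta_P\psi_P$ with $\|\beta\|\lesssim L$, plus a negligible error. Form $E$ by removing from $\{|u_2|>b\}$ the points where one of these errors exceeds $b/2$. By Chebyshev's inequality, the removed set has negligible measure.

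Let $B_k$ be the best constant in
$$\int_{E\cap Q}\Big|\sum a_T\phi_T\Big|^2\le B_k\|a\|^2,$$
over all cubes $Q$ of generation $k$ and all families admissible for $u_1$ on $Q$. Set $B_{n+1}=0$. By (2.2), $B_k\lessapprox r_k$. We claim that
$$B_k\lessapprox B_{k+1}+L^C\Lambda b^{-2}r_k^{-\sigma}\qquad(0\le k\le n).\tag{3.7}$$
Since $\Lambda b^{-2}=\rho^{1+\sigma}$, the last term is at most $L^C\rho$ while $r_k\ge\rho$. Iterate (3.7) until $r_k<\rho$ or $k=n+1$. This gives $B_0\lesssim L^C\rho$, which proves the proposition.

To prove (3.7), fix $Q$ and write $r=r_k$. The set $E\cap Q$ is covered by $O(1)$ sets $E'$, on each of which the sum $v=\sum_{P\in\mathbb P}\beta_P\psi_P$ over one group satisfies $|v|\gtrsim b$. It suffices to treat one set $E'$ and one group $\mathbb T$. If no $T$ meets any $P$, then every $\phi_T$ vanishes on $E'$. Otherwise Lemmas 1 and 2 apply.

If $k=n$, Lemmas 1(b) and 2 give directly
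$$\int_{E'}\Big|\sum a_T\phi_T\Big|^2\lesssim b^{-2}\Big\|\sum a_T\beta_P\phi_T\psi_P\Big\|_2^2\lesssim L^C\Lambda b^{-2}r^{-\sigma}\|a\|^2.$$

Now let $k<n$. By duality, we must bound $\sum_T|\langle h,\phi_T\rangle|^2$ for $h\in L^2(E')$. Cut $I$ into $L$ intervals $J$ of length $r/L$, and let $h_J$ be the restriction of $h$ to times in $J$. Then
$$\sum_T|\langle h,\phi_T\rangle|^2=\sum_{J,J'}\Sigma_{JJ'},\qquad\Sigma_{JJ'}=\sum_T\langle h_J,\phi_T\rangle\overline{\langle h_{J'},\phi_T\rangle}.$$

*Equal or adjacent intervals.* During $J$, each tube intersects $O(1)$ children of $Q$. On each child, apply (W2) to the packets whose tubes intersect it. Summing over the children and dualizing gives $\Sigma_{JJ}\lessapprox B_{k+1}\|h_J\|_2^2$. By Cauchy–Schwarz, the equal or adjacent pairs contribute $\lessapprox B_{k+1}\|h\|_2^2$ in total.

*Separated intervals.* Write $h=\bar vF$, with $F$ supported in $E'$ and $\|F\|_2\lesssim b^{-1}\|h\|_2$. Expanding both copies of $v$,
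$$|\Sigma_{JJ'}|\le\sum_{T,P,P'}\Big(|\beta_{P'}|\,|\langle F_J,\phi_T\psi_P\rangle|\Big)\Big(|\beta_P|\,|\langle F_{J'},\phi_T\psi_{P'}\rangle|\Big).$$
The sum runs over triples in which $T$ meets $P$ during $J$ and meets $P'$ during $J'$. We have paired each coefficient $\beta$ with the inner product from the *other* interval.

Apply Cauchy–Schwarz. For fixed $P'$, the rays $T$ that occur are thin on $J$, by Lemma 1(a). The dual form of Lemma 2 therefore gives
$$\sum_{P'}|\beta_{P'}|^2\sum_{T,P}|\langle F_J,\phi_T\psi_P\rangle|^2\lesssim L^C\Lambda r^{-\sigma}\|F\|_2^2.$$
The second factor is symmetric. So $|\Sigma_{JJ'}|\lesssim L^C\Lambda b^{-2}r^{-\sigma}\|h\|_2^2$. There are at most $L^2$ pairs $J,J'$, and (3.7) follows. ∎

*Proof of Theorem B.* Let $a,b$ lie between fixed powers of $R$. By Proposition 3,
$$|\{|u_1|>a,\ |u_2|>b\}|\lesssim L^C\Lambda^{\frac2{d+1}}a^{-2}b^{-\frac4{d+1}}.$$
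Exchanging the waves gives the same bound with $a$ and $b$ exchanged on the right. The geometric mean of the two bounds is $L^C\Lambda^{2/(d+1)}(ab)^{-q}$.

Points where either wave is below a sufficiently negative power of $R$ contribute $O(1)$ to $\int|u_1u_2|^q$. Summing over the remaining $O(\log^2R)$ dyadic pairs $(a,b)$ gives $\int|u_1u_2|^q\lesssim L^C\Lambda^{2/(d+1)}$. ∎

## 4. Solutions are waves of accuracy $\nu$

Let $p$ satisfy (2.1). Suppose also that it lies in the symbol class of [ST, Theorem 1.2], of which we use only
$$|\partial_x^\alpha\partial_\xi^\beta p|\lesssim_{\alpha,\beta}R^{-|\alpha|+(|\alpha|-2)_+/2}\quad\text{for all }\alpha,\beta.\tag{4.1}$$
Let $S(t,s)$ be the unitary propagator of $D_t+p^w$. By Gronwall's inequality, for each $r\le R$ the Hamilton flow is uniformly bi-Lipschitz over times $O(r)$ in the metric $|x|/r+|\xi|$.

Choose $\varphi$ with $\hat\varphi\in C_c^\infty((-1,1)^d)$ and $\sum_{k\in\mathbb Z^d}|\hat\varphi(\xi-k)|^2=1$. For $w=(x,\xi)$, put
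$$\varphi_w^r(y)=r^{-d/4}e^{i\xi\cdot(y-x)}\varphi(r^{-1/2}(y-x)).$$
By Parseval's identity for Fourier series, these functions form a Parseval frame as $w$ runs over $r^{1/2}\mathbb Z^d\times r^{-1/2}\mathbb Z^d$.

**Proposition 4.** *Let $t_0$ be a time in $Q_R$, and let $Y\subset\mathbb R^{2d}$. Consider the trajectories that at time $t_0$ lie within $\nu/L$ of $Y$ in the metric $|x|/R+|\xi|$. Assume that their frequencies stay in $\Xi$.*

*Suppose that $\|f\|_{H^d}\le1$ and that the frame coefficients $\langle f,\varphi_w^R\rangle$ with $w\notin Y$ are negligible in $\ell^2$. Then $S(t,t_0)f$ is a wave whose packets follow these trajectories and have accuracy $\nu$.*

*Proof. Step 1: one packet.* Let $\nu^{-2}\le r\le R$. Let $T$ be the ray through $w$ at time $s$, and put $\Phi_T(t)=S(t,s)\varphi_w^r$. Consider the $2d$ operators
$$Z=\big(r^{-1/2}(x-x_T(t)),\ r^{1/2}(D-\xi_T(t))\big).$$
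Let $\|F\|_{(m)}$ be the sum of $\|Z_{i_1}\cdots Z_{i_k}F\|_2$ over all products with $k\le m$.

Write $p=\ell+r^{-1}a$, where $\ell$ is the first-order Taylor polynomial of $p(t,\cdot)$ at $(x_T,\xi_T)$. Hamilton's equations say exactly that $D_t+\ell^w$ commutes with $Z$.

Regard $a$ as a function of the rescaled variable $z$ corresponding to $Z$. It vanishes to second order at $z=0$. By (4.1), all its $z$-derivatives of order at least two are bounded. Taylor's formula, the identity $(z_ib)^w=b^wZ_i+\frac12[Z_i,b^w]$ and Calderón–Vaillancourt give
$$\|(\partial_z^\alpha a)^wF\|_2\lesssim\|F\|_{((2-|\alpha|)_+)}.$$
Here and below we use that commuting a Weyl operator with $Z_i$ differentiates its symbol once. Consequently
$$\|(D_t+p^w)Z_{i_1}\cdots Z_{i_m}\Phi_T\|_2\lesssim r^{-1}\|\Phi_T\|_{(m)}.$$
These norms are finite, because $p^w$ is bounded on the corresponding spaces. Unitarity and Gronwall's inequality now give
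$$\|\Phi_T(t)\|_{(m)}\lesssim_m1\qquad(|t-s|\le r).\tag{4.2}$$

Next,
$$\mathcal L_T\Phi_T=-r^{-1}a^w\Phi_T-\partial_xp(t,x_T,\xi_T)\cdot(x-x_T)\Phi_T.$$
So $\|\mathcal L_T\Phi_T\|_{(m)}\lesssim r^{-1}+\nu r^{1/2}/R\lesssim\nu r^{-1/2}$.

Let $\phi_T$ be $\Phi_T$ multiplied by a smooth cutoff in $(x-x_T)/(Kr^{1/2})$. This changes $\Phi_T$ negligibly, and the cutoff commutes with $\mathcal L_T$. By (4.2) and Sobolev embedding, (P1)–(P3) hold with $\kappa=\nu$.

*Step 2: families.* For a cube $Q$ of generation $k$, let $s$ be its initial time, or $s=t_0$ if $k=0$. The admissible family on $Q$ consists of the packets with lattice data $\varphi_w^{r_k}$ at time $s$ such that:

- the tube intersects $Q$;
- at time $t_0$, the ray is within $k\nu L^{-4/3}$ of $Y$.

The bi-Lipschitz property shows that this is a family. Expanding $f$ in the frame gives (W1), since by (4.2) the tubes that miss $Q_R$ contribute negligibly there.

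For (W2), expand $\sum a_T\Phi_T(s')$ in the frame at scale $r'=r_{k+1}$, where $s'$ is the initial time of the child. The new coefficients have norm at most $\|a\|$. By (4.2), they are negligible except within $Kr_k^{1/2}$ in position and $Kr'^{-1/2}$ in frequency of a ray $T$. In the metric $|x|/R+|\xi|$ this distance is $O(K\nu L^{-3/2})$, and it remains so at time $t_0$. Hence the new rays are admissible.

Finally, $\|[D^\alpha,p^w]F\|_2\lesssim R^{-1}\|F\|_{H^{|\alpha|}}$. So the solution stays bounded in $H^d\subset L^\infty$. ∎

Proposition 4 applies to the data $\chi_jf_j$ in (1.1), with $Y$ the $(KR^{1/2},KR^{-1/2})$-neighbourhood of the support of the smooth cutoff. With Theorem B, this proves item 2 of the introduction.

## 5. Proof of Theorem A

We may assume that $N$ is large, that $\xi_*=(1,0,\dots,0)$, and that both factors on the right equal $1$. Replace $u_j$ by $N^{1-d/2}u_j(\cdot/N)$, and rescale $g_j$ and $f_j$ accordingly. The frequencies are now $\sim1$, the time interval is $[0,N]$, and
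$$|\partial g_j|\lesssim N^{-1},\qquad[\partial g_j]_{C^s}\lesssim N^{-1-s},\qquad\|\nabla_{t,x}u_j(t)\|_2\lesssim1.$$
The last bound is the energy inequality.

Let $M=\lceil AN^{(1-s)/(3+s)}\rceil$, with $A$ a large constant, and put $R=N/M$. Then
$$N^{-1}\le A^{-1}R^{-1},\qquad N^{-1-s}\le A^{-1}R^{-(3+s)/2}.\tag{5.1}$$
The rescaling accounts for a factor $N^{(d-1)/(d+3)}$. It remains to prove
$$\|u_1u_2\|_{L^q([0,N]\times\mathbb R^d)}\lesssim N^\varepsilon M^{\frac{d-1}{d+3}}.\tag{5.2}$$

**Step 1: one cube.** Drop the index $j$. Let $\chi\in C_c^\infty(\mathbb R^d\setminus0)$ equal $1$ on a large annulus. For $-1\le k\le2$, let $a_k$ be $\chi(\xi)(g\xi\cdot\xi)^{k/2}$, smoothly truncated to $(t,x)$-frequencies at most $R^{-1/2}$.

By (5.1), the truncation changes the symbol and each of its $\xi$-derivatives by $O(1/R)$. The $(t,x)$-derivatives of $a_k$ of order $m$ are $O(A^{-1}R^{-1})$ for $m=1$, and $O(A^{-1}R^{-1-m/2})$ for $m\ge2$. Hence $p=\pm a_1$ satisfies (4.1), and satisfies (2.1) with $\nu=1$ and $c=O(1/A)$.

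The kernel of $a_k^w$ decays rapidly off the diagonal, and its coefficients vary at rate $O(1/R)$. Freeze the coefficients. On functions with Fourier support near the sector, and modulo operators of norm $O(1/R)$, we obtain
$$a_1^wa_{-1}^w\equiv1,\qquad a_{-1}^wa_2^w\equiv a_1^w,\qquad\partial_ta_{-1}^w\equiv0,\qquad-\nabla\cdot g\nabla\equiv a_2^w.$$
Put $u^\pm=\frac12(u\mp a_{-1}^wD_tu)$ and $F^\pm=(D_t\pm a_1^w)u^\pm$. Then $u=u^++u^-$ and
$$\|F^\pm(t)\|_2\lesssim R^{-1}\|\nabla_{t,x}u(t)\|_2+\|f(t)\|_2.$$
The Fourier supports of $u^\pm$ and $F^\pm$ lie within $O(R^{-1/2})$ of the sector.

Near the sector, the two symbols are $\pm\sqrt{\mu_j}\,|\xi|+O(\epsilon_*)$ in $C^2_\xi$. So
$$e=(\pm\sqrt{\mu_1}\pm\sqrt{\mu_2})\xi_*+O(\epsilon_*+c),$$
and (T) holds for all four choices of sign. Apply Duhamel's formula, Minkowski's inequality, Proposition 4 and Theorem B. For every cube $Q$ of side $R$ with time interval $I\subset[0,N]$, we get
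$$\|u_1u_2\|_{L^q(Q)}\lesssim R^\varepsilon\prod_j\big(\|\nabla_{t,x}u_j\|_{L^\infty_IL^2}+\|f_j\|_{L^1_IL^2}\big).\tag{5.3}$$

**Step 2: summation.** Tile $[0,N]\times\mathbb R^d$ by such cubes. Let $x_Q$ be the spatial centre of $Q$, and put $w_Q=\langle(x-x_Q)/R\rangle^{-d-1}$.

Apply (5.3) to $\chi_0((x-x_Q)/R)u_j$. Here $\chi_0$ is a Schwartz function with compact Fourier support and $|\chi_0|\ge1$ on the unit cube. The commutator adds $O(R^{-1}w_Q(|u_j|+|\nabla u_j|))$ to the forcing term, and frequency localization gives $\|w_Qu_j\|_2\lesssim\|w_Q\nabla u_j\|_2$. By the energy inequality with weight $w_Q$, for any choice of $t_I\in I$,
$$\|u_1u_2\|_{L^q(Q)}\lesssim R^\varepsilon X_1(Q)X_2(Q),\qquad X_j(Q)=\|w_Q\nabla_{t,x}u_j(t_I)\|_2+\|w_Qf_j\|_{L^1_IL^2}.$$

In each of the $M$ time slabs we have $\sum_QX_j^2\lesssim1$. Hence $\sum_QX_1X_2\lesssim M$. We will choose the times $t_I$ so that
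$$\sum_QX_1^2X_2^2\lesssim1.\tag{5.4}$$
Since $2/q-1=\frac{d-1}{d+3}$, Hölder's inequality then gives (5.2).

The terms of (5.4) that contain $f_j$ are bounded, because $X_j\lesssim1$ and $\sum_Q\|w_Qf_j\|_{L^1_IL^2}^2\lesssim1$. For the remaining term, write $x=(x_1,x')$ and put
$$\mathcal E_j(t,x_1)=\int\big(|\partial_tu_j|^2+g_j\nabla u_j\cdot\nabla\bar u_j\big)\,dx',$$
$$\mathcal N(t)=\iint\Big\langle\frac{x_1-y_1}R\Big\rangle^{-2}\mathcal E_1(t,x_1)\mathcal E_2(t,y_1)\,dx_1\,dy_1.$$
That term is $\lesssim\sum_I\mathcal N(t_I)$. Choose $t_I$ where $\mathcal N$ is at most its mean over $I$. It remains to show that $R^{-1}\int_0^N\mathcal N\lesssim1$.

**Step 3: the waves cross once.** Let $\mathcal P_j=-2\operatorname{Re}\int\partial_t\bar u_j\,\partial_1u_j\,dx'$, so that $|\mathcal P_j|\lesssim\mathcal E_j$. The energy and momentum identities read
$$\partial_t\mathcal E_j+\partial_1(\mu_j\mathcal P_j+\eta_j)=h_j,\qquad\partial_t\mathcal P_j+\partial_1(\mathcal E_j+\eta_j')=h_j'.$$
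The sources $h_j,h_j'$ come from $f_j$ and $\partial g_j$, and they are $O(1)$ in $L^1([0,N]\times\mathbb R)$. The flux errors satisfy
$$|\eta_j|+|\eta_j'|\lesssim\epsilon_*\mathcal E_j+\int|\nabla_{x'}u_j|^2dx'\lesssim\epsilon_*(\mathcal E_j+|k|*\mathcal E_j).$$
For the last inequality, use $|\xi'|\lesssim\epsilon_*$ and write $u_j=k*_{x_1}\partial_1u_j$ with $k$ Schwartz.

The functional
$$\mathcal I(t)=\iint\arctan\Big(\frac{x_1-y_1}R\Big)\big(\mu_2\mathcal E_1(x_1)\mathcal P_2(y_1)+\mu_1\mathcal P_1(x_1)\mathcal E_2(y_1)\big)\,dx_1\,dy_1$$
is $O(1)$. Differentiate in $t$ and integrate by parts. The $\mathcal P_1\mathcal P_2$ terms cancel, leaving
$$\mathcal I'(t)=\big(\mu_1-\mu_2+O(\epsilon_*)\big)R^{-1}\mathcal N(t)+O\Big(\sum_j\big(\|h_j(t)\|_1+\|h_j'(t)\|_1\big)\Big).$$
Integrating over $[0,N]$ gives $R^{-1}\int_0^N\mathcal N\lesssim1$. This proves Theorem A. ∎

## 6. The axiomatic statements

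### 6.1. The axioms give waves of accuracy 1

Assume the hypotheses of [ST, Theorem 2.14 or 2.17]. Take $\delta$ to be their parameter $\delta_0(\varepsilon)$, so that $\nu\ge R^{-1/2+\delta}$. We read the hypotheses as their proof uses them: packets are solutions, sectors are narrow, and small cubes may protrude from $Q_R$. The radius in their time-frequency axiom, printed as $r^{1/2+\delta}$, is $r^{-1/2+\delta}$.

Their Assumptions 2.1 and 2.5 give (2.1) and the sets $\Xi_j$. Assumption 2.11 or 2.15 gives (T) for rays that intersect exactly. It extends to rays that meet, by translating one ray within their spatial margin $\nu R\gg Kr^{1/2}$.

Assumption 2.9 says two things:

- the evolution of data cut off at scale $r$ expands into $r$-packets, with $\ell^2$ control of the coefficients;
- the cutoff at the next scale changes an $r$-packet negligibly.

Together with (2.2), these give (W1) and (W2).

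Assumption 2.6 localizes packets in position and frequency. It also localizes them in time frequency, on windows of length $r^{1/2}$. Split a packet into such windows, truncate each piece smoothly in space-time frequency, add the pieces, and cut off to the tube. The packet changes negligibly in $L^2$, and Bernstein's inequality gives (P1)–(P3) with $\kappa=1$.

Theorem B therefore gives (1.1) with the factor $\nu^{-4/(d+3)}$. In particular, it gives (1.1) itself when $\nu\sim1$.

### 6.2. Non-degenerate symbols

Here the sets $\Xi_j$ are balls. Property (P3) was used only in Lemma 2. So (1.1) follows once we prove Lemma 2 with $\Lambda=\nu^{-1}$. We do this without the time-frequency axiom, using the packets of [ST] cut off to their tubes.

Let $L/\nu\le\lambda\le r^{1/2}/L^3$. Put $Vf(w)=\langle f,\varphi_w^{\lambda^2}\rangle$ for $w\in\mathbb R^{2d}$. This map is a constant multiple of an isometry, and it commutes with translations. We say that $f$ is *concentrated* in a set if $Vf$ is negligible in $L^2$ outside it. Distances are measured by $|x|/\lambda+\lambda|\xi|$.

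Call $(x,\xi)$ *relevant* at time $s$ if $|x-x_T(s)|\lesssim Kr^{1/2}$ and $|\xi-\xi_T(s)|\lesssim1/\lambda$ for some ray $T$ of the given family.

**Lemma 5.** *If $w$ is relevant at time $s$ and $|t-s|\le\lambda^2$, then $S_j(t,s)\varphi_w^{\lambda^2}$ is concentrated within distance $K^C$ of the ray through $w$.*

*Proof.* Let $f$ be concentrated within distance $\varrho\le K^C$ of $w$. By [ST, Definition 2.4], the cutoff at scale $\lambda^2$ equals $1$ up to distance $\gtrsim\lambda^{2\delta}\gg K^C$ from $w$. So near $w$ we have $f=\sum\alpha_T\phi_T(s)$, where $\|\alpha\|\lesssim\|f\|_2$ and the $\phi_T$ are $\lambda^2$-packets that are solutions.

Take $m$ consecutive annuli of width $K^2$ around $w$, starting at radius $\varrho$. One of them contains the centres of packets carrying at most $1/m$ of $\|\alpha\|^2$. Let $B$ be the ball bounded by its middle sphere, and let $f_0$ be the sum of the terms centred in $B$.

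Then $f-f_0$ is concentrated within $O(K)$ of $B$. There, only packets centred in the chosen annulus contribute to $V(f-f_0)$. By (2.2), $\|f-f_0\|_2\lessapprox m^{-1/2}\|f\|_2$. For a suitable $m=K^C$ this is at most $\|f\|_2/K$. By Gronwall's inequality, $S_j(t,s)f_0$ is concentrated within $O(\varrho+mK^2)$ of the ray through $w$.

Start with $f=\varphi_w^{\lambda^2}$, and repeat the construction with $f-f_0$. After any fixed number $i$ of steps, the remainder is $O(K^{-i})$ and the radius is $O(imK^2)$. ∎

*Proof of Lemma 2 with $\Lambda=\nu^{-1}$.* Cut $J$ into intervals $J_1$ of length about $\tau=r^{1/2}/\nu$. Each pair $T,P$ meets during $O(K)$ of them.

During $J_1$, relative positions change by $O(r^{1/2})$. Sort the rays into clusters according to the $r^{1/2}$-cube they occupy at the start of $J_1$. At each point, $O(K^C)$ pairs of clusters overlap. So it suffices to take one overlapping pair of clusters, put
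$$W(t,x,y)=\sum a_{TP}\phi_T(t,x)\psi_P(t,y),\qquad\|a\|=1,$$
and prove
$$\int_{J_1}\!\int|W(t,x,x)|^2\,dx\,dt\lesssim L^C\tau r^{-d/2}.\tag{6.1}$$

Define
$$\mathcal M(\lambda)=\lambda^{-d}\int_{J_1}\iint_{|x-y|\le\lambda}|W|^2.$$
The $x$-frequencies of $W$ lie in a ball of radius $O(\nu)$. By the local Bernstein inequality, the left side of (6.1) is $\lesssim L^d\mathcal M(L/\nu)$. By (2.2), $\mathcal M(\lambda)\lessapprox\tau\lambda^{-d}$. Hence (6.1) follows from at most $1/\delta$ applications of
$$\mathcal M(\lambda)\lessapprox\mathcal M(L\lambda)\qquad(L/\nu\le\lambda\le r^{1/2}/L^3).\tag{6.2}$$

To prove (6.2), put $\lambda'=L\lambda/K$ and $\theta=\lambda'/\nu\le\min(\lambda^2,\tau)$. Fix $s\in J_1$ and a point $x_0$ of the clusters at that time. Let $\widetilde W=(V\otimes V)W(s)$. It is negligible unless $(x,\xi)$ and $(y,\eta)$ are relevant for the two clusters, so we restrict to such points. For them,
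$$\Delta:=\partial_\xi p_1(s,x_0,\xi)-\partial_\xi p_2(s,x_0,\eta)=\nu(e+O(c)).$$
By (2.1), for $|t-s|\le\theta$ the relative position of the two rays is $x-y+(t-s)\Delta+O(\lambda)$. Now $W$ evolves by the bounded operator $S_1\otimes S_2$, so Lemma 5 gives
$$\iint_{|x-y|\le\lambda}|W(t)|^2\lesssim\iiint\int_{|h|\le K^C\lambda}|\widetilde W(y+h-(t-s)\Delta,\xi,y,\eta)|^2\,dh\,dy\,d\xi\,d\eta.$$

Fix $h,y,\xi,\eta$, and let $F(x)=\chi_0((x-y)/\lambda')\widetilde W(x,\xi,y,\eta)$. Here $\chi_0$ is Schwartz, has compact Fourier support, and satisfies $|\chi_0|\ge1$ on a large ball.

By thinness, every hyperplane orthogonal to $\Delta$ cuts the Fourier support of $F$ in a set of diameter $O(1/\lambda'+L^2r^{-1/2})=O(1/\lambda')$. Cauchy–Schwarz on these sections and Plancherel's theorem in one variable give
$$\int|F(y+h-t\Delta)|^2\,dt\lesssim\nu^{-1}\lambda'^{\,1-d}\|F\|_2^2=\theta\lambda'^{-d}\|F\|_2^2.$$
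Integrate in $h,y,\xi,\eta$. The weight is negligible for $|x-y|\gtrsim K\lambda'=L\lambda$, so
$$\int_{t\in J_1,\,|t-s|\le\theta}\iint_{|x-y|\le\lambda}|W(t)|^2\lessapprox\theta\Big(\frac\lambda{\lambda'}\Big)^d\iint_{|x-y|\le L\lambda}|W(s)|^2.$$
Integrating over $s\in J_1$ and dividing by $\theta\lambda^d$ gives (6.2). ∎

This proves [ST, Theorem 2.14].

### 6.3. Homogeneous symbols: the axioms give no more

Let $\nu=R^{-1/2+\delta}$, $p_1=c_1|\xi|$ and $p_2=(c_1+\frac32\nu)|\xi|$. Use sectors of aperture $O(\nu)$ around $(1,0,\dots,0)$. For a small constant $c_1$, the transversality hypothesis of [ST] holds.

Take $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For a small constant $c_2$, put
$$m(t,\xi)=1+\tfrac12\sum_{1\le k\le c_2\nu^{-2}R^{-1/2}}\chi(tR^{-1/2}-k)\,e^{\frac32i\nu kR^{1/2}\xi_1}.$$
Let $S_1$ be the free evolution of $p_1$, and let
$$S_2(t,s)=m(t,D)\,e^{-i(t-s)p_2(D)}\,m(s,D)^{-1}.$$
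We have $|\partial_t^l\partial_\xi^\beta m^{\pm1}|\lesssim R^{-l/2}\nu^{-|\beta|}$. So these multipliers preserve the position, frequency and time-frequency localization of $r$-packets for every $\nu^{-2}\le r\le R$. Hence $S_2$ inherits all the axioms of [ST] from the free evolution.

Let $\hat f$ be an $L^2$-normalized nonnegative bump on a $1\times\nu\times\dots\times\nu$ box in the sector, and put $u_j=S_j(t,0)f$. Choose the cutoffs so that they change $f$ negligibly.

At time $kR^{1/2}$, the $k$-th term of $m$ places a copy of the second wave on top of the first. The original copy is then at distance $\gtrsim R^\delta$. So $|u_1u_2|\gtrsim\nu^{d-1}$ wherever
$$|t-kR^{1/2}|\le c_2/\nu,\qquad|x_1-c_1t|\le c_2,\qquad|x'|\le c_2/\nu.$$
These sets have total measure $\sim R^{-\delta}\nu^{-d-1}$. Therefore
$$\|u_1u_2\|_{L^q(Q_R)}\gtrsim R^{-\delta}\nu^{-\frac4{d+3}}.$$

For small $\varepsilon$ and $\delta$, this contradicts (1.1) and matches the bound of §6.1. So [ST, Theorem 2.17] needs an extra hypothesis when $\nu$ is small. Accuracy $\nu$ suffices by Theorem B, and the equations considered in [ST, Theorem 1.2] have it by Proposition 4.
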